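\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\title{On a conjecture by Kalai}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In his 2015 survey on Borsuk's problem, G.~Kalai proposed the following way of saving Borsuk's conjecture. Consider a convex polytope with $m$ facets. Can it always be covered by $m$ sets of smaller diameter?

The counterexample to Borsuk's conjecture by Kahn and Kalai does not decide this, since its convex hull has too many facets. We give a negative answer. For every large $d$ we construct a $d$-dimensional polytope with at most $4d$ facets that needs more than $1.019^{\sqrt d}$ sets of smaller diameter. We show that the metric polytope on $116$ points is a counterexample as well. On the other hand, we prove Kalai's conjecture for polytopes inscribed in a sphere, and in that case one may count the facets of any polytope that projects onto the given one.
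\end{abstract}

\section{Introduction}

Borsuk's problem \cite{Bor} asks how many pieces are needed to reduce the diameter of a set. Given a bounded set $X\subset\R^d$ with at least two points, let $b(X)$ be the least number of sets of diameter smaller than $\diam X$ whose union contains $X$. We call it the \emph{Borsuk number} of $X$. The assertion that \textit{$b(X)\le d+1$ for every such $X$} became known as Borsuk's conjecture. It holds for $d\le 3$, for smooth convex bodies and for centrally symmetric ones; see \cite{Kal} for references. In general it fails by a wide margin.

\begin{theoremp}[Kahn and Kalai, 1993 \cite{KK}]
For every sufficiently large $d$ there is a finite set $X\subset\R^d$ with $b(X)\ge 1.2^{\sqrt d}$.
\end{theoremp}

The constant has been improved since then, see \cite{Rai} and the recent paper \cite{AKKR}, but to our knowledge all published lower bounds have the form $c^{\sqrt d}$. From above, Schramm \cite{Sch} and Bourgain and Lindenstrauss \cite{BL} showed that $b(X)\le(\sqrt{3/2}+o(1))^d$. Counterexamples are now also known in dimensions $65$ \cite{Bon}, $63$ \cite{Ji} and $9$ \cite{OAI}.

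It is natural to ask which part of Borsuk's conjecture survives. A $d$-dimensional polytope has at least $d+1$ facets, with equality for the simplex, so one may try to replace $d+1$ by the number of facets. Kalai stated this as a weak form of Borsuk's conjecture \cite[Section 4.2]{Kal}.

\begin{conjecture}[Kalai]\label{conj:kalai}
If $P$ is a convex polytope with $m$ facets, then $b(P)\le m$.
\end{conjecture}

His motivation came from linear programming. The Kahn--Kalai set consists of vertices of the cut polytope, and Fiorini, Massar, Pokutta, Tiwary and de Wolf \cite{FMPTW} proved that the cut polytope is not a projection of a polytope with polynomially many facets. Kalai hoped to reach this fact through Borsuk numbers. As far as we know, Conjecture~\ref{conj:kalai} has remained open, and no polytope was known whose Borsuk number is superpolynomial in its number of facets.

In this paper we disprove Conjecture~\ref{conj:kalai}. In fact, a linear number of facets is compatible with growth of the Kahn--Kalai type.

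\begin{theorem}\label{thm:main}
For every sufficiently large $d$ there is a $d$-dimensional polytope $P$ with at most $4d$ facets such that $b(P)>1.019^{\sqrt d}$.
\end{theorem}

Thus the conjecture stays false if the bound $m$ is replaced by any polynomial in $m$, or even by $e^{o(\sqrt m)}$. It also fails for polytopes with hardly more facets than a simplex.

\begin{corollary}\label{cor:few}
For every sufficiently large $d$ there is a $d$-dimensional polytope $P$ with $d+O(\log^2 d)$ facets such that $b(P)\ge 2d$.
\end{corollary}

We give two different constructions. The one that proves Theorem~\ref{thm:main} is a stretched copy of Padberg's relaxation of the Boolean quadric polytope \cite{Pad}. The other has more facets, but it needs no stretching and gives a smaller counterexample. It is the \emph{metric polytope} $M_n$ \cite{DL}, which consists of the vectors $x=(x_{ij})\in\R^{\binom n2}$, indexed by unordered pairs, such that
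\[
x_{ij}\le x_{ik}+x_{jk}\qquad\text{and}\qquad x_{ij}+x_{ik}+x_{jk}\le 2
\]
for all distinct $i,j,k$. It has dimension $\binom n2$ and at most $4\binom n3$ facets.

\begin{theorem}\label{thm:metric}
Let $p$ be an odd prime. Then $b(M_{4p})\ge(27/16)^p$. In particular, the $6670$-dimensional polytope $M_{116}$ has at most $1\,013\,840$ facets and $b(M_{116})>2\,097\,152$.
\end{theorem}

Finally, we show that the conjecture is correct for the class of polytopes that motivated it, and in a stronger form.

\begin{theorem}\label{thm:inscribed}
Let $P$ be a polytope of positive dimension whose vertices lie on a sphere. Suppose that $P$ is the image under an affine map of a polytope with $m$ facets. Then $b(P)\le m$.
\end{theorem}

The regular simplex shows that this bound cannot be lowered.

Our argument bears some resemblance to the work of Jer\'onimo-Castro, Magazinov and Sober\'on \cite{JMS} on Dol'nikov's piercing problem. They restate that problem in terms of points whose distances are bounded in the norm of a difference body, and they obtain global conclusions from what happens on triples. When the body is a triangle, they add up widths in three directions and use the fact that two classes of points with small cross distances cannot both be wide \cite[Sections 2, 3 and 6]{JMS}. We also work with triples, in order to bound a diameter. We require only that certain triples of coordinates lie in a tetrahedron, which costs four facets per triple. In $M_n$, the difference body of the tetrahedron gives a three-term inequality for each triple, and the sum of these shows that two stars of coordinates cannot both be heavy. For Theorem~\ref{thm:main} we keep only the triples through one index and compensate by giving that index a large weight. In both cases the polytope turns out to have \emph{exactly} the diameter of the much more complicated set of its integral points.

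The lower bounds for those integral points are not new. They come from the quadratic embedding of Kahn and Kalai and the theorem of Frankl and Wilson \cite{FW}. What we add is that such sets can be enclosed in polytopes with few facets at no cost in diameter.

Section~\ref{sec:restate} turns Conjecture~\ref{conj:kalai} into a colouring problem and collects two auxiliary facts. Section~\ref{sec:metric} deals with the metric polytope. Theorem~\ref{thm:main} and Corollary~\ref{cor:few} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:inscribed} in Section~\ref{sec:inscribed}.

\section{Restatement of Conjecture~\ref{conj:kalai}}\label{sec:restate}

We write $|\cdot|$ for the Euclidean norm and $[n]$ for $\{1,\ldots,n\}$. The \emph{diameter graph} $G(P)$ of a polytope $P$ has the vertices of $P$ as its vertices, and two of them are adjacent if their distance is $\diam P$. The following lemma is standard.

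\begin{lemma}\label{lem:colour}
Let $P$ be a polytope of positive dimension. Any two points of $P$ at distance $\diam P$ are vertices, and $b(P)$ equals the chromatic number of $G(P)$.
\end{lemma}

\begin{proof}
The function $x\mapsto|x-y|^2$ is strictly convex, so it attains its maximum on $P$ only at vertices. This gives the first statement.

A set of smaller diameter contains no edge of $G(P)$, so a covering of $P$ by $k$ such sets gives a proper colouring with $k$ colours. Conversely, take a proper colouring with $k$ colours. Let $P_i$ be the set of points of $P$ that have a nearest vertex of colour $i$. These sets are compact, they cover $P$, and the only vertices in $P_i$ are those of colour $i$. Hence no two points of $P_i$ are at distance $\diam P$, and by compactness $P_i$ has smaller diameter.
\end{proof}

Conjecture~\ref{conj:kalai} therefore says that the diameter graph of a polytope with $m$ facets is $m$-colourable. The subgraphs that we will find in our diameter graphs are the following ones. Let $H(N,p)$ be the graph whose vertices are the subsets of $[N]$ of even size, where $S$ and $S'$ are adjacent if their symmetric difference has exactly $2p$ elements. The next lemma is a version of the Frankl--Wilson theorem. We include the well-known polynomial proof, compare \cite{Nil}.

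\begin{lemma}\label{lem:FW}
Let $p$ be an odd prime and $2p\le N<4p$. Then the chromatic number of $H(N,p)$ is at least
\[
2^{N-1}\Big/\sum_{i=0}^{p-1}\binom Ni .
\]
\end{lemma}

\begin{proof}
Identify subsets of $[N]$ with vectors in $\{0,1\}^N$, and let $\mathcal A$ be an independent set. For $x\in\mathcal A$ define a function $f_x\colon\{0,1\}^N\to\mathbb F_p$ by
\[
f_x(y)=1-h(x,y)^{p-1},\qquad h(x,y)=\sum_{i=1}^N(x_i+y_i-2x_iy_i).
\]
If $y\in\mathcal A$ and $y\ne x$, the Hamming distance $h(x,y)$ is even, positive, smaller than $4p$ and different from $2p$. It is therefore not divisible by $p$, and $f_x(y)=0$. Since $f_x(x)=1$, the functions $f_x$ are linearly independent. They lie in the span of the multilinear monomials in $y$ of degree at most $p-1$, so $\mathcal A$ has at most $\sum_{i<p}\binom Ni$ elements. The graph has $2^{N-1}$ vertices, and the bound follows.
\end{proof}

We also need a way to raise the dimension.

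\begin{lemma}\label{lem:pyramid}
Let $P$ be a polytope of dimension $d\ge1$ with $m$ facets. Then there is a polytope $P'$ of dimension $d+1$ with $m+1$ facets such that $b(P')\ge b(P)$.
\end{lemma}

\begin{proof}
Assume that $P\subset\R^d$ and take an interior point $c$. By Lemma~\ref{lem:colour}, its distance to every vertex is smaller than $\diam P$. Hence, for small $\varepsilon>0$, the pyramid $P'$ with base $P\times\{0\}$ and apex $(c,\varepsilon)$ has the same diameter as $P$. It contains a copy of $P$ and has $m+1$ facets.
\end{proof}

\section{Proof of Theorem~\ref{thm:metric}}\label{sec:metric}

Consider the regular tetrahedron
\[
T=\conv\{(0,0,0),\,(1,1,0),\,(1,0,1),\,(0,1,1)\}.
\]
Its four facets are given by the inequalities in the definition of $M_n$. In other words, $x\in M_n$ if and only if $(x_{ij},x_{ik},x_{jk})\in T$ for all distinct $i,j,k$. The main step is the following estimate.

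\begin{lemma}\label{lem:metric}
Let $n\ge3$. Then $|x-y|\le n/2$ for all $x,y\in M_n$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $n=4p$. For $S\subset[n]$, the \emph{cut vector} $\delta(S)$ has $\delta(S)_{ij}=1$ if exactly one of $i,j$ lies in $S$, and $\delta(S)_{ij}=0$ otherwise. Any three indices span either zero or two pairs of the cut, so $\delta(S)\in M_n$.

If the symmetric difference of $S$ and $S'$ has $h$ elements, then
\[
|\delta(S)-\delta(S')|^2=h(n-h).
\]
For $h=2p$ this equals $n^2/4$. By Lemma~\ref{lem:metric} we get $\diam M_n=n/2$, and $S\mapsto\delta(S)$ maps every edge of $H(4p-1,p)$ to an edge of $G(M_n)$. With $N=4p-1$ we have
\[
\sum_{i=0}^{p-1}\binom Ni\le 3^{p-1}\sum_{i=0}^{N}\binom Ni3^{-i}=3^{p-1}\Big(\frac43\Big)^{N}.
\]
Lemmas~\ref{lem:colour} and~\ref{lem:FW} now give
\[
b(M_n)\ge\frac{2^{4p-2}\,3^{4p-1}}{3^{p-1}\,4^{4p-1}}=\Big(\frac{27}{16}\Big)^p.
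\]
For $p=29$ we have $4\binom{116}3=1\,013\,840$. Since $(27/16)^4>8$, we also have $(27/16)^{29}>8^7=2\,097\,152$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
The difference body $T-T$ is the convex hull of the differences of vertices of $T$. Each non-zero difference has one coordinate equal to $0$ and two equal to $\pm1$. Therefore the numbers $v_{ij}=|x_{ij}-y_{ij}|$ satisfy
\begin{equation}\label{eq:three}
0\le v_{ij}\le1\qquad\text{and}\qquad v_{ij}+v_{ik}+v_{jk}\le2
\end{equation}
for all distinct $i,j,k$. Let $w_i=\sum_{k\ne i}v_{ik}$ be the weight of the star of $i$.

\begin{claim}
For $i\neq j$ we have $w_i+w_j\le n(2-v_{ij})$.
\end{claim}

Indeed, add the second inequality of \eqref{eq:three} over the $n-2$ possible values of $k$. This gives $w_i+w_j+(n-4)v_{ij}\le2(n-2)$. Adding $4v_{ij}\le4$ proves the claim.

The rest follows the classical proof of Mantel's theorem by the Cauchy--Schwarz inequality. Let $e=\sum_{i<j}v_{ij}$, so that $\sum_iw_i=2e$. Multiply the inequality of the claim by $v_{ij}$ and add over all pairs. We obtain
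\[
\frac{4e^2}n\le\sum_iw_i^2=\sum_{i<j}v_{ij}(w_i+w_j)\le2ne-n\sum_{i<j}v_{ij}^2 .
\]
Consequently,
\[
|x-y|^2=\sum_{i<j}v_{ij}^2\le2e-\frac{4e^2}{n^2}=\frac{n^2}4-\Big(\frac n2-\frac{2e}n\Big)^2\le\frac{n^2}4 .\qedhere
\]
\end{proof}

\textbf{Remark 1.} For even $n$, the argument shows that the metric polytope has the same Euclidean diameter as the cut polytope $\conv\{\delta(S):S\subset[n]\}$. We do not know a reference for this, although the two polytopes have been compared extensively \cite{DL}. Note also that $(27/16)^p=(1.203\ldots+o(1))^{\sqrt d}$ for $d=\binom{4p}2$. Thus the Kahn--Kalai bound itself is attained, in these dimensions, by polytopes with $O(d^{3/2})$ facets.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

To save facets we now single out one index, the root, and impose the tetrahedron condition only on triples that contain it. It is convenient to use coordinates in $[-1,1]$. The coordinate $a_i$ will correspond to the pair formed by $i$ and the root.

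For $n\ge2$, let $R_n$ be the set of points $(a,z)\in\R^n\times\R^{\binom n2}$ such that
\begin{equation}\label{eq:rooted}
|a_i+a_j|-1\le z_{ij}\le1-|a_i-a_j|\qquad\text{for all } i<j.
\end{equation}
This says that $(a_i,a_j,z_{ij})$ lies in the tetrahedron with vertices $(\alpha,\beta,\alpha\beta)$, where $\alpha,\beta=\pm1$. In particular, all coordinates lie in $[-1,1]$. The origin is an interior point, so $R_n$ is a polytope of dimension $\binom{n+1}2$ with at most $4\binom n2$ facets. Up to an affine change of coordinates it is the polytope studied by Padberg \cite{Pad}, also called the rooted semimetric polytope \cite{DL}.

We measure distances in the norm
\[
\|(a,z)\|_w^2=w\sum_ia_i^2+\sum_{i<j}z_{ij}^2,
\]
where the weight $w>0$ will be chosen later. Multiplying the coordinates $a_i$ by $\sqrt w$ turns this into the usual Euclidean norm. We denote the stretched polytope by $R_{n,w}$.

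We say that a point $(a,z)\in R_n$ is \emph{special} if $a\in\{-1,0,1\}^n$. For a special point, \eqref{eq:rooted} gives
\begin{equation}\label{eq:special}
z_{ij}=a_ia_j\ \text{ if } (a_i,a_j)\ne(0,0),\qquad |z_{ij}|\le1\ \text{ otherwise.}
\end{equation}
Two lemmas are needed. The first follows from Padberg's theorem that the vertices of his polytope are half-integral, but we give a direct proof.

\begin{lemma}\label{lem:special}
Every point of $R_n$ is a convex combination of special points.
\end{lemma}

\begin{lemma}\label{lem:rooted}
Suppose that $w^2+nw\ge n^2$. Then $\|x-y\|_w\le n+w$ for any two special points $x,y\in R_n$.
\end{lemma}

We postpone their proofs and finish the construction first.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:few}]
Let $p$ be an odd prime, and set
\[
n=\lfloor12p/5\rfloor,\qquad w=4p-n .
\]
Then $2p\le n<4p$. Since $p\ge5n/12$, we have $w\ge2n/3$, and so $w^2+nw\ge10n^2/9$. By Lemmas~\ref{lem:special} and~\ref{lem:rooted} and the convexity of the norm,
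\[
\diam R_{n,w}\le n+w=4p .
\]

For $S\subset[n]$, let $a_i=-1$ if $i\in S$ and $a_i=1$ otherwise, and let $z_{ij}=a_ia_j$. This defines a point $q(S)=(a,z)$ of $R_n$. Suppose that the symmetric difference of $S$ and $S'$ has $h$ elements. Then $q(S)$ and $q(S')$ differ in $h$ of the coordinates $a_i$ and in $h(n-h)$ of the coordinates $z_{ij}$, each time by $2$. Thus
\[
\|q(S)-q(S')\|_w^2=4h(w+n-h)=4h(4p-h).
\]
For $h=2p$ this equals $(4p)^2$. Hence $\diam R_{n,w}=4p$, and every edge of $H(n,p)$ is mapped to an edge of $G(R_{n,w})$.

We have $p<5(n+1)/12$, so $p-1<n/2-n/12$. Hoeffding's inequality \cite{Hoe} states that $\sum_{i\le n/2-t}\binom ni\le2^ne^{-2t^2/n}$ for $t\ge 0$. Applying it with $t=n/12$ in Lemma~\ref{lem:FW}, and using Lemma~\ref{lem:colour}, we get
\begin{equation}\label{eq:lower}
b(R_{n,w})\ge\tfrac12\,e^{n/72}.
\end{equation}

The polytope $R_{n,w}$ has dimension $d_0=\binom{n+1}2$ and fewer than $4d_0$ facets. Given $d\ge d_0$, we apply Lemma~\ref{lem:pyramid} $d-d_0$ times. The result is a $d$-dimensional polytope $P$ with at most $d+3d_0\le4d$ facets and $b(P)\ge\frac12e^{n/72}$. It remains to choose $p$.

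For Theorem~\ref{thm:main}, take the largest prime for which $d_0\le d$. By the prime number theorem, $n=(1-o(1))\sqrt{2d}$. Since
\[
\sqrt2/72>0.0196>\ln1.019,
\]
we have $b(P)>1.019^{\sqrt d}$ when $d$ is large.

For Corollary~\ref{cor:few}, take the smallest prime $p\ge30\ln(4d)+1$. Then $n\ge72\ln(4d)$, so $b(P)\ge2d$. By Bertrand's postulate $p=O(\log d)$. Hence $d_0=O(\log^2d)$, which is at most $d$ for large $d$, and $P$ has $d+O(\log^2d)$ facets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:special}]
For $t\in(0,1)$ and $\alpha\in[-1,1]$, let $r_t(\alpha)=\sign\alpha$ if $|\alpha|>t$, and $r_t(\alpha)=0$ otherwise. Each $r_t$ is odd and non-decreasing, and $\int_0^1r_t(\alpha)\,dt=\alpha$. If $\alpha\ge\beta$, then $r_t(\alpha)\ge r_t(\beta)$ for all $t$. Using this observation for $\beta$ and for $-\beta$, we see that
\begin{equation}\label{eq:layers}
|\alpha\pm\beta|=\int_0^1|r_t(\alpha)\pm r_t(\beta)|\,dt
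\end{equation}
for all $\alpha,\beta\in[-1,1]$.

Let $(a,z)\in R_n$. By \eqref{eq:rooted} there are numbers $\theta_{ij}\in[0,1]$ with
\[
z_{ij}=\theta_{ij}\big(|a_i+a_j|-1\big)+(1-\theta_{ij})\big(1-|a_i-a_j|\big).
\]
Put $a_i(t)=r_t(a_i)$, and define $z_{ij}(t)$ by the same formula with $a(t)$ in place of $a$. For $\alpha,\beta\in[-1,1]$ we have $|\alpha+\beta|-1\le1-|\alpha-\beta|$, so $(a(t),z(t))$ satisfies \eqref{eq:rooted} and is a special point. It takes finitely many values as $t$ varies. By \eqref{eq:layers}, its average over $t\in(0,1)$ is $(a,z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Let $x=(a,z)$ and $y=(a',z')$. We colour the indices with four colours:
\begin{align*}
A&=\{i: a_i=-a_i'\ne0\}, & C&=\{i:\text{exactly one of }a_i,a_i'\text{ is }0\},\\
B&=\{i: a_i=a_i'\ne0\}, & D&=\{i:a_i=a_i'=0\}.
\end{align*}
Let $\alpha,\beta,\gamma,\delta$ be the sizes of $A,B,C,D$, so that $\alpha+\beta+\gamma+\delta=n$.

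\medskip
\noindent\textbf{Part 1.} We show that
\begin{equation}\label{eq:count}
\tfrac14\|x-y\|_w^2\le\alpha(w+\beta)+\frac{\gamma(w+n+\gamma)}4+\frac{\delta^2}2 .
\end{equation}

The coordinates $a_i$ contribute $w(\alpha+\gamma/4)$ to the left-hand side. The contribution $\frac14(z_{ij}-z_{ij}')^2$ of a pair is controlled by \eqref{eq:special} and the colours of $i$ and $j$.

\begin{enumerate}
\item If both lie in $A$, or both lie in $B$, then $z_{ij}=z_{ij}'$. The contribution is $0$.
\item If one lies in $A$ and the other in $B$, then $z_{ij}=-z_{ij}'=\pm1$. The contribution is $1$.
\item If one lies in $A\cup B$ and the other in $D$, then $z_{ij}=z_{ij}'=0$. The contribution is $0$.
\item If $i\in C$ and $j\notin C$, then the numbers $a_j,a_j'$ are both zero or both non-zero. So in one of the pairs $(a_i,a_j)$, $(a_i',a_j')$ exactly one entry vanishes. Hence one of $z_{ij},z_{ij}'$ is $0$, and the contribution is at most $1/4$.
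\item If both lie in $C$, or both lie in $D$, the contribution is at most $1$.
\end{enumerate}

Adding everything, the left-hand side of \eqref{eq:count} is at most
\[
w\alpha+\frac{w\gamma}4+\alpha\beta+\frac{\gamma(n-\gamma)}4+\frac{\gamma^2}2+\frac{\delta^2}2,
\]
which equals the right-hand side.

\medskip
\noindent\textbf{Part 2.} Let $L=(n+w)^2/4$. We show that the three terms in \eqref{eq:count} are at most
\[
\frac{\alpha+\beta}n\,L,\qquad\frac\gamma n\,L,\qquad\frac\delta n\,L,
\]
respectively.

For the first term we may assume that $\alpha>0$. Put $s=n\alpha/(\alpha+\beta)$. Then $n-s=n\beta/(\alpha+\beta)\ge\beta$, and therefore
\[
\alpha(w+\beta)\le\frac{\alpha+\beta}n\,s(w+n-s)\le\frac{\alpha+\beta}n\,L .
\]
The hypothesis $w^2+nw\ge n^2$ is equivalent to $n(w+2n)/4\le L$. Since $\gamma,\delta\le n$, it gives
\[
\frac{\gamma(w+n+\gamma)}4\le\frac\gamma n\cdot\frac{n(w+2n)}4\le\frac\gamma n\,L
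\qquad\text{and}\qquad
\frac{\delta^2}2\le\frac\delta n\cdot\frac{n^2}2\le\frac\delta n\,L .
\]
The three bounds add up to $L$. Thus $\|x-y\|_w^2\le4L=(n+w)^2$.
\end{proof}

\textbf{Remark 2.} Let $\varphi(m)$ be the largest Borsuk number of a polytope with at most $m$ facets. Such a polytope has dimension less than $m$, so Theorem~\ref{thm:main} and \cite{Sch} give
\[
e^{c\sqrt m}\le\varphi(m)\le\big(\sqrt{3/2}+o(1)\big)^m
\]
for some $c>0$ and all large $m$. We have not closed this gap. A lower bound for $\ln\varphi(m)$ of larger order than $\sqrt m$ would give the same improvement in Borsuk's original problem.

\section{Results for inscribed polytopes}\label{sec:inscribed}

On a sphere, the squared distance to a fixed point is an affine function. This allows us to use the rectangle covering argument of Yannakakis \cite{Yan}, which comes down to the affine form of Farkas' lemma: \textit{if $Q=\{u:s_1(u)\ge0,\ldots,s_m(u)\ge0\}$ is non-empty, with $s_i$ affine, then every affine function that is non-negative on $Q$ equals $\lambda_0+\sum_i\lambda_is_i$ for some $\lambda_0,\ldots,\lambda_m\ge0$.}

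\begin{proof}[Proof of Theorem~\ref{thm:inscribed}]
Let $P=\pi(Q)$ with $\pi$ affine. We work in the affine hull of $Q$, where $Q$ is defined by $m$ affine inequalities $s_i\ge0$. For each vertex $x$ of $P$, fix a point $\hat x\in Q$ with $\pi(\hat x)=x$. We may assume that the vertices of $P$ lie on the sphere of radius $r$ centred at the origin. Put $\Delta=\diam P$.

We colour $G(P)$ with the colours $1,\ldots,m$. Isolated vertices get any colour. For every other vertex $y$, consider the affine function
\[
g_y(x)=\Delta^2-2r^2+2\langle x,y\rangle .
\]
At a vertex $x$ it equals $\Delta^2-|x-y|^2$. Hence it is non-negative on $P$ and vanishes at the neighbours of $y$. By Farkas' lemma,
\[
g_y\circ\pi=\sum_{i=1}^m\lambda_i(y)\,s_i,\qquad\lambda_i(y)\ge0,
\]
where the constant term is absent because $g_y\circ\pi$ has a zero in $Q$. Since $g_y(y)=\Delta^2>0$, there is an index $i$ with $\lambda_i(y)>0$ and $s_i(\hat y)>0$. We give $y$ the colour $i$.

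Suppose that two non-isolated vertices $x$ and $y$ both have colour $i$. Then
\[
\Delta^2-|x-y|^2=g_y(\pi(\hat x))\ge\lambda_i(y)\,s_i(\hat x)>0,
\]
so they are not adjacent. The colouring is proper, and Lemma~\ref{lem:colour} gives $b(P)\le m$.
\end{proof}

\textbf{Remark 3.} The cut polytope is inscribed, since its vertices are vertices of a cube. For $n=4p$, the proof of Theorem~\ref{thm:metric} shows that its Borsuk number is at least $(27/16)^p$. By Theorem~\ref{thm:inscribed}, every polytope that projects onto it has at least that many facets. This recovers the exponential bound of \cite{FMPTW} along the path that Kalai suggested, with a weaker constant than the one in \cite{KW}.

\medskip
\textbf{Remark 4.} In Theorem~\ref{thm:inscribed} it is not enough to assume that the endpoints of the diameters lie on a sphere. For the parameters used in Section~\ref{sec:main} we have $w^2+nw>n^2$. So, in Part~2 of the proof of Lemma~\ref{lem:rooted}, equality forces $\gamma=\delta=0$. All vertices of $R_n$ are special by Lemma~\ref{lem:special}. Hence every diameter of $R_{n,w}$ joins two of the points $q(S)$, and these all have the same norm. Nevertheless, $R_{n,w}$ violates Conjecture~\ref{conj:kalai} for large $p$, by \eqref{eq:lower}.

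\end{document}
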